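\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{condition}[thm]{Condition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ord}{\mathrm{ord}_p}
\newcommand{\Lalg}{L^{\mathrm{alg}}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1}. }

\begin{document}

\title{Non-vanishing Modulo $p$ of Ring Class Twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

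\begin{abstract}
We show that the central $L$-value of a weight two newform is non-zero modulo $p$ for polynomially many twists by characters of the class group of an imaginary quadratic order. The result holds for discriminants $D_0q^2$ with $|D_0|$ and $q$ both polynomially large and class number prime to $p$, under coprimality, sign and non-Eisenstein hypotheses. The field may vary and the conductor may be squarefree. We prove the same bound for the span of Heegner points modulo $p$. Fundamental discriminants are not covered.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Motivating questions}

\subsubsection{Central values}
Let $f$ be a newform of weight two. Let $\OO_D$ be the order of discriminant $D$ in an imaginary quadratic field $K$, and let $h(D)$ be its class number. Suppose that $f/K$ has root number $+1$. For each character $\chi$ of $\Pic(\OO_D)$, the central value $L(f/K,\chi,1)$ is a period times an algebraic number $\Lalg(\chi)$. The Birch and Swinnerton-Dyer conjecture relates the $p$-divisibility of this number to the $\chi$-part of a $p$-Selmer group over the ring class field. So it is natural to ask how many of the numbers $\Lalg(\chi)$ are $p$-adic units.

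Philippe Michel and Akshay Venkatesh proved that, for fundamental $D$, at least $|D|^{\delta}$ of these values are non-zero, for some $\delta>0$ \cite{MV}. They compute a first moment and divide it by a subconvex bound. That argument compares sizes, and it has no counterpart modulo $p$. This paper concerns the problem of obtaining a power of $|D|$ modulo a fixed prime $p$.

\subsubsection{Heegner points}
When the root number is $-1$ and $f$ corresponds to an elliptic curve $E$, the parallel problem concerns the Galois conjugates of a Heegner point. One wants a lower bound for the dimension of their span in $E(H)/pE(H)$, where $H$ is the ring class field. Heights detect independence in $E(H)\otimes\QQ$, but they do not detect independence modulo $p$.

\subsection{Main results}
We solve both problems for discriminants $D=D_0q^2$ in which $|D_0|$ and $q$ are at least a fixed power of $|D|$. Here $q$ is prime to $2pD_0$ and to the level. Put
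\begin{align}\label{beta}
\beta(D_0,q)=\max\left\{\min\left(|D_0|,q\right)^{1/2},\ \min\left(|D_0|^{1/2}/q,\ q\right)\right\}.
\end{align}
Suppose that $p\geq5$, that $f$ is not Eisenstein modulo $p$, and that $p\nmid h(D)$. Theorem \ref{Lthm} shows that
\begin{align*}
\#\left\{\chi:\Lalg(\chi)\text{ is a $p$-adic unit}\right\}\gg|D|^{-\eps}\beta(D_0,q).
\end{align*}
The constant depends only on $\eps$ and the level. When $|D_0|$ and $q$ have the same size, the bound is $h(D)^{1/3-\eps}$. For fixed $K$, it gives $c^{1/4-\eps}$ characters for each conductor $c$, prime to a fixed integer, that has no prime power factor above $c^{3/4}$ (Corollary \ref{fixedK}). Theorem \ref{Lthm} also has a form valid when $p\mid h(D)$. Theorem \ref{Hthm} gives the same bound for Heegner points.

Both results follow from Theorem \ref{rankthm}, which concerns an arbitrary non-constant function on the class set of a definite quaternion algebra. In Section \ref{grosssec}, we restrict such a function to the $q$-neighbors of one class. This gives a vector in a representation of $\GL_2(\ZZ/q)$. Many Gross points of discriminant $D_0$ lie above that one class, and each of them determines a torus in $\GL_2(\ZZ/q)$. If few $L$-values are units, then the vector generates a small subspace under every one of these tori. We obtain a small subspace that meets many of its own translates. In Section \ref{intersec}, we show that this cannot happen, in any characteristic prime to $q$. The theorems are stated and proved in Section \ref{mainsec}.

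\subsection{Relationship with earlier results}
The closest results known to us are the following.
\begin{enumerate}
\item Vinayak Vatsal proved non-vanishing modulo $p$ for characters of $\ell$-power conductor, with $K$ and $\ell$ fixed \cite{Vat}; see \cite{CH} for higher weights. Christophe Cornut treated Heegner points in such towers \cite{Cor}. These works rest on Ratner's theorem at $\ell$, and they do not apply to squarefree conductors or to varying fields.
\item For varying fields, Michel and Venkatesh used equidistribution to find one character with a unit $L$-value \cite{MV}. Ashay Burungale, Haruzo Hida and Ye Tian showed that the number of such characters tends to infinity \cite{BHT}.
\item For Dirichlet $L$-values, Burungale and Hae-Sang Sun obtained about the square root of the number of characters \cite{BS}.
\end{enumerate}
One can also pass from one unit value to others by applying Frobenius to the values of $\chi$. The number of characters obtained in this way is governed by the multiplicative order of $p$ modulo the order of $\chi$, which can be logarithmically small. Our bounds do not involve the structure of $\Pic(\OO_D)$.

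We use several known ideas. The count of pairs of Gross points is Linnik's basic lemma. Lemma \ref{ihara} is the strong approximation proof of Ihara's lemma for definite quaternion algebras. Lemma \ref{HN} is proved by the argument that constructs the Harder--Narasimhan filtration, and it is related to the uncertainty inequalities over arbitrary fields in \cite{EKL}. The passage to Heegner points by supersingular reduction follows \cite{Cor}.

\subsubsection{Cases that remain open}
We fall short of a power of $|D|$ for all discriminants. The bound \eqref{beta} is trivial when $D$ is fundamental. It is also trivial when $K$ is fixed and the conductor is prime. Nor do we obtain a positive proportion of the characters.

\section{Gross points on definite quaternion algebras}\label{grosssec}

\subsection{Quaternion algebras and Gross points}
The material in this subsection is standard; see \cite{Gro, BD}.

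Fix $N=N^+N^-$, where $N^+$ and $N^-$ are coprime and $N^-$ is a product of an odd number of distinct primes. Let $B$ be the definite quaternion algebra over $\QQ$ of discriminant $N^-$, with reduced norm $\Nm$ and reduced trace $\tr$. Let $R\subset B$ be an Eichler order of level $N^+$. A hat denotes the tensor product with $\hat\ZZ$. The class set
\begin{align*}
X=B^\times\backslash\hat B^\times/\hat R^\times
\end{align*}
is finite. For $y\in\hat B^\times$, put $R_y=B\cap y\hat Ry^{-1}$. Up to conjugacy, there are finitely many orders $R_y$.

Implied constants depend only on $N$ and on a small number $\eps>0$, unless we say otherwise. Euler's function is denoted by $\varphi$.

\begin{condition}\label{adm}
The discriminant $D<0$ is prime to $N$. Every prime dividing $N^+$ splits in $K=\QQ(\sqrt D)$, and every prime dividing $N^-$ is inert in $K$.
\end{condition}

Assume Condition \ref{adm}, and fix an embedding $K\subset B$. A \emph{Gross point} of discriminant $D$ is a class $x\in K^\times\backslash\hat B^\times/\hat R^\times$ with $K\cap R_x=\OO_D$. The group $\Pic(\OO_D)=K^\times\backslash\hat K^\times/\hat\OO_D^\times$ acts freely on these points. There are $2^{\omega(N)}$ orbits, where $\omega(N)$ is the number of primes dividing $N$, and the Atkin--Lehner involutions permute the orbits transitively.

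\paragraph{The rank of a function at a Gross point}
Let $\FF$ be a field and let $\psi:X\to\FF$ be a function. For a Gross point $x$, consider the function $t\mapsto\psi(tx)$ on $\hat K^\times$. We write $\rho(\psi,x)$ for the dimension of the span of its translates. Equivalently, if $x$ has discriminant $D$, then
\begin{align*}
\rho(\psi,x)=\mathrm{rank}\left(\psi(stx)\right)_{s,t\in\Pic(\OO_D)}.
\end{align*}
This number is unchanged by extension of $\FF$.

\paragraph{Two results on ternary quadratic forms}
The following theorems are the only analytic inputs.

\begin{thm}[Duke and Schulze-Pillot \cite{DSP}]\label{duke}
Suppose that $D$ satisfies Condition \ref{adm} and that $|D|$ is sufficiently large in terms of $N$. Then every class in $X$ is the image of $\gg|D|^{1/2-\eps}$ Gross points of discriminant $D$.
\end{thm}

To match this statement with \cite{DSP}, note that the Gross points above $y$ correspond to the $R_y^\times$-orbits of primitive vectors of norm $|D|$ in the lattice $\{v\in\ZZ+2R_y:\tr(v)=0\}$. The genus of this lattice is independent of $y$, and it is a single spinor genus because $\Nm(\hat R^\times)=\hat\ZZ^\times$. The number of primitive vectors is therefore asymptotic to its average over the genus, which is $\gg|D|^{1/2-\eps}$ by Siegel's theorem. See also \cite{JK}.

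\begin{thm}[Venkov and Pall; see {\cite[Proposition 3.4]{ELMV}}]\label{pall}
Let $\Lambda$ be a positive definite integral ternary quadratic lattice. Let $n,m$ be integers with $|m|<2n$, and let $g^2$ be the largest square dividing $\gcd(n,m)$. The number of embeddings of the binary form $n\xi_1^2+m\xi_1\xi_2+n\xi_2^2$ in $\Lambda$ is $O_{\Lambda,\eps}(gn^\eps)$.
\end{thm}

\subsection{Functions on the projective line}\label{linesec}
From here to the end of Section \ref{intersec}, we impose the following condition.

\begin{condition}\label{field}
The field $\FF$ is algebraically closed, and $\psi:X\to\FF$ is not constant. The positive integer $q$ is prime to $2N$ and invertible in $\FF$.
\end{condition}

Put $\ZZ_q=\prod_{\ell\mid q}\ZZ_\ell$, and fix an isomorphism $R\otimes\ZZ_q\cong M_2(\ZZ_q)$. Let $G=\GL_2(\ZZ/q)$, which is a quotient of $\hat R^\times$. Let $\cP$ be the set of lattices $L\subset\ZZ_q^2$ with $\ZZ_q^2/L\cong\ZZ/q$. The map $L\mapsto L/q\ZZ_q^2$ identifies the $G$-set $\cP$ with $\mathbb{P}^1(\ZZ/q)$. Let $W$ be the space of functions $\cP\to\FF$, with the right action $F^\gamma(L)=F(\gamma L)$.

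For $L\in\cP$, choose $\alpha_L\in(B\otimes\ZZ_q)^\times\subset\hat B^\times$ with $\alpha_L\ZZ_q^2=L$. For $y\in\hat B^\times$, define $F_y\in W$ by
\begin{align*}
F_y(L)=\psi(y\alpha_L).
\end{align*}
This does not depend on the choice of $\alpha_L$, and
\begin{align}\label{equiv}
F_{byr}=F_y^{\,r}\qquad(b\in B^\times,\ r\in\hat R^\times).
\end{align}

\paragraph{A quotient without small submodules}
Let $U\cong\ZZ/q$ be the upper unipotent subgroup of $G$. For $\ell^e\,\|\,q$, put
\begin{align*}
u_\ell=\begin{pmatrix}1&\ell^{e-1}\\0&1\end{pmatrix}\in\GL_2(\ZZ_\ell),\qquad w_\ell=\begin{pmatrix}1&\ell^{-1}\\0&1\end{pmatrix}\in\GL_2(\QQ_\ell).
\end{align*}
The image of $u_\ell$ generates the subgroup of order $\ell$ in $U$. Let $\eta=\prod_{\ell\mid q}(1-u_\ell)\in\FF[U]$, and define $G$-modules
\begin{align*}
W_0=\left\{F\in W:F^{\gamma\eta}=0\text{ for all }\gamma\in G\right\},\qquad Q=W/W_0.
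\end{align*}

\begin{lem}\label{large}
Every non-zero $G$-submodule of $Q$ has dimension at least $\varphi(q)$.
\end{lem}

\begin{proof}
Since $q$ is invertible in $\FF$, every $\FF[U]$-module is a sum of characters. The element $\eta$ acts invertibly on the faithful characters and kills the others. Let $M$ be a submodule of $W$ that strictly contains $W_0$. Then $\eta$ kills $W_0$ but not $M$, so a faithful character of $U$ occurs in $M/W_0$. The diagonal matrices permute the $\varphi(q)$ faithful characters transitively, so all of them occur.
\end{proof}

\begin{lem}\label{ihara}
There is $y\in\hat B^\times$ such that $F_y\notin W_0$.
\end{lem}

\begin{proof}
Let $\hat B^\times$ act on functions on $B^\times\backslash\hat B^\times$ by right translation. For a set $S$ of primes dividing $q$, put $\psi_S=\prod_{\ell\in S}(1-w_\ell)\psi$. We show by induction that $\psi_S\neq0$. This is clear for $S=\emptyset$.

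Suppose that $\psi_S\neq0$ but $(1-w_\ell)\psi_S=0$, where $\ell\notin S$. Then $\psi_S$ is fixed by $\SL_2(\ZZ_\ell)$ and by $w_\ell$, which together generate $\SL_2(\QQ_\ell)$. Let $B^1$ denote the group of elements of norm one. By strong approximation, $B^1\SL_2(\QQ_\ell)$ is dense in $\hat B^1$. Since $\psi_S$ is locally constant and $\SL_2(\QQ_\ell)$ is normal in $\hat B^\times$, it follows that $\hat B^1$ fixes $\psi_S$.

If $S=\emptyset$, then $\psi$ factors through the norm map to $\QQ_{>0}\backslash\hat\QQ^\times/\hat\ZZ^\times$, which is a point. This contradicts Condition \ref{field}. If $\ell'\in S$, then $w_{\ell'}^{\ell'}$ lies in $\GL_2(\ZZ_{\ell'})$ and so fixes $\psi_{S\smallsetminus\{\ell'\}}$. As $w_{\ell'}\in\hat B^1$, we get
\begin{align*}
\ell'\psi_S=\sum_{j=0}^{\ell'-1}w_{\ell'}^j\psi_S=\left(1-w_{\ell'}^{\ell'}\right)\psi_{S\smallsetminus\{\ell'\}}=0.
\end{align*}
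This is again a contradiction, and the induction is complete.

Now let $S$ consist of all primes dividing $q$. Let $\alpha$ have component $\mathrm{diag}(\ell^e,1)$ at each $\ell^e\,\|\,q$, and put $L=\alpha\ZZ_q^2$. Since $u_\ell\alpha=\alpha w_\ell$, we have $F_y^{\,\eta}(L)=\psi_S(y\alpha)$. This is non-zero for some $y$.
\end{proof}

We fix such a $y$ from now on.

\subsection{The subspace attached to an orbit}\label{orbitsec}
Let $D_0$ be a discriminant that satisfies Condition \ref{adm} and is prime to $q$. Write
\begin{align*}
\OO=\OO_{D_0},\qquad n=|D_0|,\qquad\Delta=nq^2,
\end{align*}
and assume that $n$ is sufficiently large in terms of $N$ and $\eps$. By Theorem \ref{duke}, one of the $2^{\omega(N)}$ orbits of Gross points of discriminant $D_0$ contains
\begin{align}\label{kbound}
k\gg n^{1/2-\eps}
\end{align}
points above the class of $y$. Let $x_0\in\hat B^\times$ represent a point of this orbit.

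Put $\delta=x_0^{-1}\sqrt{D_0}\,x_0\in\hat R$. Since $q$ is prime to $2D_0$, the ring $\OO_q=\OO\otimes\ZZ_q$ equals $\ZZ_q[\sqrt{D_0}]$ and is \'etale over $\ZZ_q$. Through $a\mapsto x_0^{-1}ax_0$, the lattice $\ZZ_q^2$ is a free $\OO_q$-module of rank one. Let
\begin{align*}
T=(\ZZ/q)[\delta]^\times\subset G
\end{align*}
be the image of $\OO_q^\times$. Then $T\cong(\OO/q\OO)^\times$, and so $|T|\geq\varphi(q)^2$. Define
\begin{align*}
V=\mathrm{span}\left\{F_{tx_0}:t\in\hat K^\times\right\}\subset W.
\end{align*}
By Equation \eqref{equiv}, the space $V$ is stable under $T$.

\begin{lem}\label{upper}
There are a divisor $q'$ of $q$ and a Gross point $x$ of discriminant $D_0q'^2$ such that $\dim V\ll q^\eps\rho(\psi,x)$.
\end{lem}

\begin{proof}
Let $\ell^e\,\|\,q$. If $\ell$ is inert in $K$, then $T$ is transitive on $\mathbb{P}^1(\ZZ/\ell^e)$. If $\ell$ splits, then $T$ acts through the diagonal torus in a suitable basis. In that case there are $2e+1$ orbits, represented by $(\ell^i:1)$ and $(1:\ell^i)$ for $0\leq i\leq e$. So $T$ has $\ll q^\eps$ orbits on $\cP$.

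Fix $L\in\cP$, and put $x=x_0\alpha_L$. The order $K\cap R_x$ agrees with $\OO$ away from $q$. At $q$, it is the ring of multipliers of $L$, which lies between $\ZZ_q+q\OO_q$ and the maximal order $\OO_q$. So $x$ has discriminant $D_0q'^2$ with $q'\mid q$.

If $s\in\OO_q^\times$ has image $\tau\in T$, then $F_{tx_0}(\tau L)=\psi(tsx)$. Hence the restrictions of the elements of $V$ to the orbit $TL$ form a space of dimension at most $\rho(\psi,x)$. Summing over the orbits proves the lemma.
\end{proof}

\paragraph{Gross points above a single class}
Let $t_1x_0,\ldots,t_kx_0$ be the distinct points of our orbit above $y$, and write
\begin{align*}
t_ix_0=b_iyr_i\qquad(b_i\in B^\times,\ r_i\in\hat R^\times).
\end{align*}
Put $\cA=\bigcup_ir_iT\subset G$. By Equation \eqref{equiv} and the $T$-stability of $V$,
\begin{align}\label{inV}
F_y^{\,a}\in V\qquad\text{for all }a\in\cA.
\end{align}
Put $v_i=b_i^{-1}\sqrt{D_0}\,b_i\in B$. Since $t_i$ commutes with $\sqrt{D_0}$, we have
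\begin{align}\label{conj}
y^{-1}v_iy=r_i\delta r_i^{-1}.
\end{align}
So $v_i$ is a vector of norm $n$ in the ternary lattice $\Lambda=\{v\in R_y:\tr(v)=0\}$. The vectors $v_i$ are distinct. Indeed, $v_i=v_j$ implies $b_j\in K^\times b_i$, and then $t_ix_0$ and $t_jx_0$ are the same Gross point.

\begin{prop}\label{density}
We have
\begin{align}
|\cA^{-1}\cA|/|G|&\gg\Delta^{-32\eps}\min(n/q,\,1),\label{AA}\\
|\cA|/|G|&\gg\Delta^{-6\eps}\min(n^{1/2}/q^2,\,1).\label{A}
\end{align}
\end{prop}

\begin{proof}
Put $m_{ij}=-\tr(v_iv_j)\in\ZZ$, so that
\begin{align*}
\Nm(\xi_1v_i+\xi_2v_j)=n\xi_1^2+m_{ij}\xi_1\xi_2+n\xi_2^2.
\end{align*}
Then $|m_{ij}|<2n$, except for the at most $2k$ pairs with $v_i=\pm v_j$. Let $g(m)^2$ be the largest square dividing $\gcd(n,m)$. The lattice $\Lambda$ belongs to a finite set of isometry classes depending only on $N$. So Theorem \ref{pall} gives
\begin{align}\label{pairs}
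\#\{(i,j):m_{ij}=m\}\ll g(m)\Delta^\eps\qquad(|m|<2n).
\end{align}
We also use that $n$ and $q$ have $\ll\Delta^\eps$ divisors, that $\varphi(q)\gg q\Delta^{-\eps}$, and that $|G|\leq q^4$.

\emph{Double cosets.} The set $\cA^{-1}\cA$ is the union of the double cosets $Tr_i^{-1}r_jT$. The function $\gamma\mapsto-\tr(\delta\gamma\delta\gamma^{-1})$ on $G$ is constant on each double coset. By Equation \eqref{conj}, its value at $r_i^{-1}r_j$ is $m_{ij}$ modulo $q$. So different residues $m_{ij}$ modulo $q$ give different double cosets.

Let $\gamma=r_i^{-1}r_j$, $m=m_{ij}$ and $\delta'=\gamma\delta\gamma^{-1}$. An element of $T\cap\gamma T\gamma^{-1}$ has the form $a+s\delta=a'+s'\delta'$ with coefficients in $\ZZ/q$. Taking traces gives $a=a'$, as $q$ is odd. Multiplying $s\delta=s'\delta'$ by $\delta$ and by $\delta'$ and taking traces gives $2ns=ms'$ and $ms=2ns'$. Hence $(4n^2-m^2)s=0$. With $d(m)=\gcd(q,4n^2-m^2)$, it follows that
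\begin{align}\label{coset}
|T\gamma T|=\frac{|T|^2}{|T\cap\gamma T\gamma^{-1}|}\geq\frac{\varphi(q)^4}{q\,d(m)}.
\end{align}

\emph{Proof of \eqref{AA}.} Put $Z=\Delta^{5\eps}$. Call $m$ good if $|m|<2n$, $g(m)\leq Z$ and $d(m)\leq Z^4$. By \eqref{pairs}, the number of pairs with $|m_{ij}|<2n$ and $g(m_{ij})>Z$ is
\begin{align*}
\ll\sum_{g^2\mid n,\ g>Z}\frac{n}{g^2}\cdot g\Delta^\eps\ll n\Delta^{-3\eps}.
\end{align*}
If $|m|<2n$ and $d(m)>Z^4$, then one of the integers $2n\pm m\in(0,4n)$ is a multiple of a divisor of $q$ exceeding $Z^2$. There are $\ll n\Delta^\eps Z^{-2}$ such $m$. By \eqref{pairs}, those with $g(m)\leq Z$ account for $\ll n\Delta^{-3\eps}$ pairs.

On the other hand, $k^2\gg n^{1-2\eps}$ by \eqref{kbound}. Since $\Delta\geq n$ and $n$ is large, $m_{ij}$ is good for at least $k^2/2$ pairs. Each good $m$ arises from $\ll\Delta^{6\eps}$ pairs, so $\gg n\Delta^{-8\eps}$ good integers occur. A residue class modulo $q$ contains at most $4n/q+1$ of them. So they occupy $\gg\Delta^{-8\eps}\min(n,q)$ residue classes. By \eqref{coset}, each of these classes contributes $\gg q^3\Delta^{-24\eps}$ elements to $\cA^{-1}\cA$. This proves \eqref{AA}.

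\emph{Proof of \eqref{A}.} If $r_iT=r_jT$, then $v_i-v_j\in qR_y$ by Equation \eqref{conj}. So $q^2$ divides $\Nm(v_i-v_j)=2n-m_{ij}$. The integer $g(m_{ij})^2$ also divides $2n-m_{ij}$, and it is prime to $q$. By \eqref{pairs}, the number of pairs with $r_iT=r_jT$ is therefore
\begin{align*}
\ll k+\sum_{g^2\mid n}\frac{n}{g^2q^2}\cdot g\Delta^\eps\ll k+\frac{n\Delta^{2\eps}}{q^2}.
\end{align*}
By the Cauchy--Schwarz inequality, the number of distinct cosets $r_iT$ is at least $k^2$ divided by the number of these pairs. This is $\gg\Delta^{-4\eps}\min(n^{1/2},q^2)$. Each coset has $\gg q^2\Delta^{-2\eps}$ elements, and \eqref{A} follows.
\end{proof}

\section{Intersections of translates}\label{intersec}

Over the complex numbers, the next lemma follows by averaging orthogonal projections. We need it in positive characteristic, which may divide the order of the group.

\begin{lem}\label{HN}
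Let $\Gamma$ be a finite group acting on the right on a finite-dimensional vector space $M$ over any field. Suppose that every non-zero submodule of $M$ has dimension at least $d$. Then for all subspaces $Y_1,Y_2\subset M$,
\begin{align*}
\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\dim\left(Y_1\cap Y_2^\gamma\right)\leq\frac{\dim Y_1\cdot\dim Y_2}{d}.
\end{align*}
\end{lem}

\begin{proof}
We may assume $M\neq0$. For a subspace $Y\subset M$, put
\begin{align*}
a(Y)=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\dim(Y\cap Y_2^\gamma).
\end{align*}
For any subspaces $Y,Y',C$, we have $(Y+Y')\cap C\supset(Y\cap C)+(Y'\cap C)$. Taking dimensions and averaging gives
\begin{align}\label{supermod}
a(Y+Y')+a(Y\cap Y')\geq a(Y)+a(Y').
\end{align}
The ratio $a(Y)/\dim Y$ takes finitely many values on non-zero subspaces. Let $\mu$ be the largest, and put $b(Y)=\mu\dim Y-a(Y)\geq0$. By \eqref{supermod},
\begin{align*}
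b(Y+Y')+b(Y\cap Y')\leq b(Y)+b(Y').
\end{align*}
So the subspaces with $b(Y)=0$ are closed under sums. There is therefore a unique largest one, $Y_0$, and it is non-zero. Since $b(Y^\gamma)=b(Y)$, the subspace $Y_0$ is a submodule. Hence
\begin{align*}
\mu=\frac{a(Y_0)}{\dim Y_0}\leq\frac{\dim Y_2}{d}.
\end{align*}
The lemma follows, because $a(Y_1)\leq\mu\dim Y_1$.
\end{proof}

\begin{prop}\label{lower}
In the notation of Section \ref{orbitsec},
\begin{align*}
(\dim V)^2\geq\varphi(q)\frac{|\cA^{-1}\cA|}{|G|}\qquad\text{and}\qquad\dim V\geq\varphi(q)\frac{|\cA|}{|G|}.
\end{align*}
\end{prop}

\begin{proof}
Let $\bar V$ and $\bar F$ be the images of $V$ and $F_y$ in $Q$. By the choice of $y$, we have $\bar F\neq0$. By Lemma \ref{large}, we may apply Lemma \ref{HN} to $Q$ with $d=\varphi(q)$.

Let $\gamma=a^{-1}a'$ with $a,a'\in\cA$. By \eqref{inV}, the non-zero vector $\bar F^{a'}=(\bar F^a)^\gamma$ lies in $\bar V\cap\bar V^\gamma$. Taking $Y_1=Y_2=\bar V$ gives the first inequality. Similarly, $\bar F\in\bar V^\gamma$ for every $\gamma\in\cA^{-1}$. Taking $Y_1=\FF\bar F$ and $Y_2=\bar V$ gives the second.
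\end{proof}

\section{Lower bounds modulo $p$}\label{mainsec}

Recall that $\beta(D_0,q)$ was defined in Equation \eqref{beta}. Throughout this section, we work with discriminants of the following kind.

\begin{condition}\label{final}
The discriminant $D=D_0q^2$ satisfies Condition \ref{adm}. Here $D_0$ is a discriminant, not necessarily fundamental, and $q$ is a positive integer prime to $2D_0$. Moreover, $|D_0|$ is sufficiently large in terms of $N$ and $\eps$.
\end{condition}

\begin{thm}[A lower bound for the rank]\label{rankthm}
Assume Condition \ref{final}. Let $\FF$ be a field in which $q$ is invertible, and let $\psi:X\to\FF$ be a non-constant function. Then there are a divisor $q'$ of $q$ and a Gross point $x$ of discriminant $D_0q'^2$ such that
\begin{align*}
\rho(\psi,x)\gg|D|^{-\eps}\beta(D_0,q).
\end{align*}
\end{thm}

\begin{proof}
We may assume that $\FF$ is algebraically closed. Propositions \ref{density} and \ref{lower} give
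\begin{align*}
(\dim V)^2\gg\Delta^{-33\eps}\min(n,q),\qquad\dim V\gg\Delta^{-7\eps}\min(n^{1/2}/q,\,q).
\end{align*}
Apply Lemma \ref{upper} and rename $\eps$.
\end{proof}

\begin{rmk}
The function $\psi$ need not be a Hecke eigenform. Also, $q$ may be much larger than $h(D_0)$. In that range the points of discriminant $D_0$ are far too few to equidistribute at level $q$. We use their distribution only in the fixed set $X$.
\end{rmk}

\paragraph{Algebraic central values}
Let $p\geq5$ be a prime. Fix embeddings of $\bar\QQ$ in $\mathbb{C}$ and in $\bar\QQ_p$, and write $\ord$ for the resulting valuation. Let $f=\sum a_me^{2\pi imz}$ be a newform of weight two on $\Gamma_0(N)$. Let $\psi_f$ be its Jacquet--Langlands transfer to $X$. We take $\psi_f$ to have values in the totally real Hecke field of $f$, scaled so that the least valuation of a value is $0$.

\begin{condition}\label{noneis}
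The reduction $\bar\psi_f:X\to\bar\FF_p$ is not constant.
\end{condition}

Condition \ref{noneis} holds as soon as $\ord(a_\ell-\ell-1)=0$ for one prime $\ell\nmid N$, because $T_\ell$ acts on constant functions by $\ell+1$.

Let $\chi$ be a character of $\Pic(\OO_D)$. Let $D_\chi$ be the discriminant of the largest order through whose class group $\chi$ factors. For a Gross point $x$ of discriminant $D'=D_\chi s^2$, with $s$ prime to $N$, put
\begin{align*}
P_\chi(x)=\sum_{t\in\Pic(\OO_{D'})}\chi(t)\psi_f(tx).
\end{align*}
Gross's formula \cite{Gro}, in the form given in \cite[Theorem 1.2]{CST}, states that for $x$ of discriminant $D_\chi$,
\begin{align}\label{gross}
\Lalg(\chi):=\frac{u_\chi^2\,|D_\chi|^{1/2}\,\langle\psi_f,\psi_f\rangle}{8\pi^2(f,f)}\,L(f/K,\chi,1)=P_\chi(x)P_{\chi^{-1}}(x).
\end{align}
Here $u_\chi=|\OO_{D_\chi}^\times|/2$, the Petersson norm on $\Gamma_0(N)$ is $(f,f)$, and $\langle\psi_f,\psi_f\rangle=\sum_{z\in X}2\psi_f(z)^2/|R_z^\times|$. In particular, $\Lalg(\chi)$ is $p$-integral.

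\begin{lem}\label{norm}
For every Gross point $x$ of discriminant $D_\chi s^2$ as above,
\begin{align*}
\ord\Lalg(\chi)\leq2\,\ord P_\chi(x).
\end{align*}
\end{lem}

\begin{proof}
We use induction on $s$. Suppose that $s=1$. The Atkin--Lehner involutions act on $\psi_f$ by signs and permute the orbits of Gross points transitively. So $P_\chi(x)$ is independent of $x$ up to a root of unity. Choose $j\in B^\times$ that induces complex conjugation on $K$. Conjugation inverts the class group, so $P_{\chi^{-1}}(x)=P_\chi(jx)$. Equation \eqref{gross} now gives the claim, with equality.

Suppose that a prime $\ell$ divides $s$. Let $\OO'$ be the order of $x$, and let $\OO''$ be the order containing $\OO'$ with index $\ell$. In the Bruhat--Tits tree at $\ell$, the point $x$ has a neighbor $x''$ with order $\OO''$. The neighbors of $x''$ with order $\OO'$ form one free orbit of $(\hat\OO'')^\times/(\hat\OO')^\times$. Each remaining neighbor $z$ has an order containing $\OO''$. The relation $T_\ell\psi_f=a_\ell\psi_f$ therefore gives
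\begin{align*}
\left[(\OO'')^\times:(\OO')^\times\right]P_\chi(x)=a_\ell P_\chi(x'')-\sum_z\sum_{t\in\Pic(\OO'')}\chi(t)\psi_f(tz).
\end{align*}
The inner sum vanishes unless $\chi$ factors through the class group of the order of $z$. In that case it is an integer multiple of $P_\chi(z)$. The index on the left is at most $3$, so it is prime to $p$. The claim follows from the inductive hypothesis.
\end{proof}

\begin{thm}[Non-vanishing of central values modulo $p$]\label{Lthm}
Assume Conditions \ref{final} and \ref{noneis}, and suppose that $p\nmid q$. Then there are
\begin{align*}
\gg|D|^{-\eps}\beta(D_0,q)
\end{align*}
characters $\chi$ of $\Pic(\OO_D)$ with $\ord\Lalg(\chi)\leq2\,\ord h(D)$. In particular, if $p\nmid h(D)$, then $\Lalg(\chi)$ is a $p$-adic unit for this many characters.
\end{thm}

\begin{proof}
Apply Theorem \ref{rankthm} to $\bar\psi_f$. It gives a Gross point $x$ of some discriminant $D'=D_0q'^2$. The group $\Pic(\OO_{D'})$ is a quotient of $\Pic(\OO_D)$. Let $\Xi$ be the set of its characters with $\ord P_\chi(x)\leq\ord h(D')$, and put
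\begin{align*}
\theta(t)=\frac1{h(D')}\sum_{\chi\in\Xi}P_\chi(x)\chi(t)^{-1}.
\end{align*}
By Fourier inversion, $\psi_f(tx)-\theta(t)$ has positive valuation for every $t$. So the matrix $(\theta(st))_{s,t}$ is $p$-integral, and its reduction is $(\bar\psi_f(stx))_{s,t}$. The first matrix has rank at most $|\Xi|$, and rank cannot increase under reduction. Hence $|\Xi|\geq\rho(\bar\psi_f,x)$. By Lemma \ref{norm}, every $\chi\in\Xi$ satisfies the stated inequality.
\end{proof}

\begin{cor}\label{fixedK}
Fix $K$, with discriminant $d_K$ satisfying Condition \ref{adm}, and assume Condition \ref{noneis}. Let $c$ be prime to $2pNd_K$, and suppose that $p\nmid h(d_Kc^2)$. Let $c^*$ be the largest prime power dividing $c$. If $c/c^*$ is sufficiently large, then $\Lalg(\chi)$ is a $p$-adic unit for
\begin{align*}
\gg_{K,N,\eps}c^{-\eps}\min\left(c^{1/4},\,c/c^*\right)
\end{align*}
ring class characters $\chi$ of conductor dividing $c$.
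\end{cor}

\begin{proof}
We choose a factorization $c=c_0q$ with coprime factors and apply Theorem \ref{Lthm} with $D_0=d_Kc_0^2$. Note that $\beta(D_0,q)\geq\min(c_0,q^{1/2})$.

If $c^*\geq c^{1/2}$, take $q=c^*$. If $c^{1/4}\leq c^*<c^{1/2}$, take $c_0=c^*$. If $c^*<c^{1/4}$, multiply together the prime powers exactly dividing $c$ until the product first reaches $c^{1/4}$, and call this product $c_0$. In every case, $q\geq c^{1/2}$ and $c_0\geq\min(c^{1/4},c/c^*)$.
\end{proof}

\begin{rmk}
Suppose that $p\nmid h(d_K)$. Then the class number hypothesis of Corollary \ref{fixedK} holds whenever no prime $\ell\mid c$ satisfies $\ell\equiv\left(\frac{d_K}{\ell}\right)\pmod p$.
\end{rmk}

\paragraph{Heegner points}
Let $E/\QQ$ be an elliptic curve of conductor $N^+$, and let $\pi:X_0(N^+)\to E$ be a modular parametrization. Let $p$ now be any prime. Take $N^-=\ell$ to be a prime not dividing $N^+$. By Deuring's theory, $X$ is then the set of supersingular points of $X_0(N^+)$ in characteristic $\ell$. These points are rational over $\FF_{\ell^2}$.

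\begin{condition}\label{ss}
The map $X\to E(\FF_{\ell^2})/pE(\FF_{\ell^2})$ induced by $\pi$ is not constant.
\end{condition}

For $p$ outside a finite set depending on $\pi$, a theorem of Ihara shows that Condition \ref{ss} holds whenever $p$ divides $|E(\FF_{\ell^2})|$; see \cite[Section 4]{Cor}.

\begin{thm}[Independence of Heegner points modulo $p$]\label{Hthm}
Assume Conditions \ref{final} and \ref{ss}, and suppose that $p\nmid q$. Let $H$ be the ring class field of $\OO_D$. Then there are a divisor $q'$ of $q$ and a Heegner point $z\in X_0(N^+)(H)$ of discriminant $D_0q'^2$ such that the $\mathrm{Gal}(H/K)$-conjugates of $\pi(z)$ span a subspace of $E(H)/pE(H)$ of dimension
\begin{align*}
\gg|D|^{-\eps}\beta(D_0,q).
\end{align*}
\end{thm}

\begin{proof}
Choose a homomorphism $\lambda:E(\FF_{\ell^2})\to\FF_p$ such that $\psi=\lambda\circ\pi$ is not constant on $X$. Let $x$ be the Gross point given by Theorem \ref{rankthm}.

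The prime $\ell$ is inert in $K$ and splits completely in $H/K$. So the places of $H$ above $\ell$ have residue field $\FF_{\ell^2}$. We use Deuring's lifting theorem and the reciprocity law for CM points, as in \cite[Section 3]{Cor} and \cite{JK}. They give a Heegner point $z$ of the same discriminant as $x$, a reduction map $\mathrm{red}$ at a place above $\ell$, and an isomorphism $t\mapsto\sigma_t$ from $\Pic(\OO_D)$ to $\mathrm{Gal}(H/K)$, such that $\mathrm{red}(z^{\sigma_t})$ is the class of $tx$ in $X$.

Consider the linear map from $E(H)/pE(H)$ to functions on $\Pic(\OO_D)$ given by
\begin{align*}
P\mapsto\left(t\mapsto\lambda(\mathrm{red}(P^{\sigma_t}))\right).
\end{align*}
It sends $\pi(z)^{\sigma_s}$ to the function $t\mapsto\psi(stx)$. So the conjugates of $\pi(z)$ span a space of dimension at least $\rho(\psi,x)$.
\end{proof}

\end{document}
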